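\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ctilde}{\widetilde{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title{Partition ideals and gradings of cluster-tilted algebras}
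\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Assem, Schiffler and Serhiyenko which describes the quasi-tilted algebras whose relation-extension is cluster-tilted of euclidean type. We recover the underlying hereditary category from a single slice, without using the classification of hereditary categories. The partition ideal is then read off from three gradings of the cluster-tilted algebra, each concentrated in degrees zero and one.
\end{abstract}

\maketitle

\section{Introduction}

Cluster-tilted algebras are the endomorphism algebras of tilting objects in the cluster categories of \cite{BMRRT}. They first appeared in \cite{BMR} and, in type $\mathbb{A}$, in \cite{CCS}. Much of what is known about them comes from a comparison with tilted algebras, see for example \cite{ABS,ABS2,BOW}.

This comparison uses the \emph{relation-extension} $\Ctilde=C\ltimes\Ext^2_C(DC,C)$ of an algebra $C$ of global dimension at most two. By \cite{ABS}, the cluster-tilted algebras are the relation-extensions of the tilted algebras. By \cite{ABS2}, the tilted algebras with a given relation-extension $B$ are the quotients of $B$ by the annihilators of its local slices. For $B$ of euclidean type, Assem, Schiffler and Serhiyenko extended this description to the quasi-tilted algebras of \cite{HRS}. Their main result \cite[Theorem 6.3]{ASS} states that a quasi-tilted algebra with relation-extension $B$ is the quotient of $B$ by the annihilator of a local slice or by a so-called partition ideal.

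The aim of the present paper is a simpler proof of this result. The original proof, the only one known to us, quotes \cite{ABS2} for the tilted case. In the other case, it relies on Happel's classification of hereditary categories \cite{H2} and on the description of their shape by Lenzing and Skowro\'nski \cite{LS}. It then identifies the partition ideal by expanding $B$ and the annihilators of two slices as sums of morphism spaces. We keep from \cite{ASS} the splitting of the tilting object into three parts, but we assume none of the three results just named.

Our argument consists of two observations. First, a slice which is far from the projective $B$-modules can be carried over to the hereditary category defining $C$. There it is a tilting object with hereditary endomorphism algebra, and this gives both the type and the shape of the category, see Proposition~\ref{prop shape}. Second, the ideal $\Ext^2_C(DC,C)$ and the annihilators of the two slices are the degree one parts of three gradings of $B$. These gradings differ by explicit shifts and take only the values $0$ and $1$, which determines the partition ideal, see Theorem~\ref{thm partition}. The main result, Theorem~\ref{thm main}, follows at once.

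Several ingredients are known. Lemma~\ref{lem extension} goes back to \cite{ABS} and \cite{Z}, see also \cite[Section 3]{ASS}, and Lemma~\ref{lem slice} is from \cite{ABS2}. We include their short proofs. Local slices are used to lift tilting objects to the derived category in \cite{BOW}, gradings arising from lifts are studied in \cite{AO}, and the morphisms of degree one are described in \cite{BKL} for weighted projective lines. The rigidity step in Proposition~\ref{prop shape} is a special case of the comparison of rigid objects with $\tau$-rigid modules in \cite{AIR}, and its last step is a special case of results of \cite{LS,AST}.

\section{Preliminaries}

\subsection{Notation}
We work over an algebraically closed field $k$ and put $D=\Hom_k(-,k)$. Algebras are finite dimensional, basic and connected, and $\md C$ is the category of finite dimensional right $C$-modules. We write $\Gamma(-)$ for Auslander-Reiten quivers and $\tau$ for their translations. An object $X$ is \emph{rigid} if $\Ext^1(X,X)=0$, and $|X|$ is the number of its indecomposable summands up to isomorphism. Tilting objects are taken to be basic.

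\subsection{Tilting}\label{sect tilting}
A \emph{hereditary category} is a connected abelian $k$-category with $\Ext^2=0$ and with finite dimensional $\Hom$ and $\Ext^1$ spaces. An algebra is \emph{quasi-tilted} if it is the endomorphism algebra of a tilting object in such a category $\calh$. It is \emph{tilted} if one can take $\calh=\md A$ with $A$ a hereditary algebra.

Let $\calh$ be a hereditary category having a tilting object, and put $\cald=\cald^b(\calh)$ and $n=\rk K_0(\calh)$. We use two standard facts, see \cite{HRS,HR1,HR2}.
\begin{itemize}
\item[(H1)] An object $T$ of $\calh$ is tilting if and only if it is rigid and $|T|=n$. In that case, there is a triangle equivalence $\cald\simeq\cald^b(\md\End T)$ sending $T$ to $\End T$. In particular, $\cald$ has a Serre functor $\tau[1]$.
\item[(H2)] If $\calh$ has a nonzero projective object, then $\calh\simeq\md A$ for a hereditary algebra $A$. Otherwise, $\tau\calh=\calh$.
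\end{itemize}
Each indecomposable $X\in\cald$ lies in $\calh[i]$ for exactly one integer $i$, which we denote by $h(X)$. Because $\calh$ is hereditary, indecomposables $X,Y$ satisfy
\begin{equation}\label{eq h}
\Hom_\cald(X,Y)\neq0\quad\Longrightarrow\quad h(X)\le h(Y)\le h(X)+1.
\end{equation}

We also recall the structure of $\cald=\cald^b(\md A)$ for $A$ hereditary of euclidean type $Q$, see \cite{H1,R}. Let $\calp\cong\ZZ Q$ be the transjective component containing the projectives, and let $\calr$ be the family of tubes of $\md A$. Then $\Gamma(\cald)$ consists of the shifts of $\calp$ and of $\calr$. There are no nonzero morphisms between shifts of two distinct tubes of $\calr$. The module categories of the hereditary algebras derived equivalent to $A$, viewed inside $\cald$, correspond to the sections of the transjective components. A section $\Sigma$ of $\calp[i]$ corresponds to the module category $\calm(\Sigma)$ whose indecomposable injectives are the points of $\Sigma$. It is formed by the successors of $\tau^{-1}\Sigma[-1]$ in $\calp[i-1]$, the family $\calr[i-1]$, and the predecessors of $\Sigma$ in $\calp[i]$. Here a point counts as its own predecessor and successor.

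\subsection{Cluster-tilted algebras}
Let $F=\tau^{-1}[1]$. The \emph{cluster category} $\calc=\cald/F$ has the same objects as $\cald$, and
\[\Hom_\calc(X,Y)=\bigoplus_{i\in\ZZ}\Hom_\cald(X,F^iY).\]
It is triangulated, with shift $\tau$ and Serre functor $\tau^2$, and $\Gamma(\calc)=\Gamma(\cald)/F$, see \cite{K,BMRRT}. An object $T$ of $\calc$ is \emph{tilting} if $\Hom_\calc(T,\tau T)=0$ and $|T|=n$. Tilting objects of $\calh$ are tilting in $\calc$. If $T$ is tilting in $\calc$ and $B=\End_\calc T$, then we have the following theorem of Buan, Marsh and Reiten \cite{BMR}, see \cite{KR,Z} for its general form.
\begin{itemize}
\item[(C)] The functor $\Hom_\calc(T,-)$ induces an equivalence $\calc/\add\tau T\simeq\md B$. The translation quiver $\Gamma(\md B)$ is obtained from $\Gamma(\calc)$ by deleting the summands of $\tau T$.
\end{itemize}
When $\calh=\md kQ$, the algebra $B$ is called \emph{cluster-tilted of type $Q$}.

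A \emph{local slice} \cite{ABS2} is a connected full subquiver $\Sigma$ of $\Gamma(\md B)$ which has $\rk K_0(B)$ points, contains every sectional path between two of its points, and is a presection. The last condition means that, for each arrow $X\to Y$, if $X\in\Sigma$ then $Y$ or $\tau Y$ lies in $\Sigma$, and if $Y\in\Sigma$ then $X$ or $\tau^{-1}X$ lies in $\Sigma$.

\section{From tilting objects to gradings}

Let $T$ be a tilting object of $\calc$ and $B=\End_\calc T$. A \emph{lift} of $T$ is an object $U$ of $\cald$ obtained by applying a power of $F$ to each indecomposable summand of $T$. It is canonically isomorphic to $T$ in $\calc$, so it defines a grading
\[B=\bigoplus_{i\in\ZZ}\Hom_\cald(U,F^iU).\]
We denote the degree one part by $E(U)$. If summands $X,Y$ of $U$ are replaced by $F^rX,F^sY$, then the degree of a homogeneous morphism $X\to Y$ in $\calc$ changes by the rule
\begin{equation}\label{eq shift}
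i\longmapsto i+r-s.
\end{equation}
A lift which lies in $\calh$ is rigid with $n$ summands, hence is a tilting object of $\calh$.

\begin{lem}\label{lem extension}
Let $U$ be a lift lying in $\calh$, and let $C=\End_\calh U$. Then the grading defined by $U$ is concentrated in degrees $0$ and $1$, and $B=\Ctilde$ with $E(U)=\Ext^2_C(DC,C)$.
\end{lem}

\begin{proof}
For $X$ indecomposable, Serre duality gives $\Hom_\cald(X,\tau X[1])\ne0$. By \eqref{eq h}, we get $h(\tau X)\le h(X)$, and therefore $h(FX)\geq h(X)+1$. Using \eqref{eq h} again, $\Hom_\cald(U,F^iU)=0$ for $i\neq0,1$. Thus $B=C\ltimes E(U)$.

Now identify $\cald$ with $\cald^b(\md C)$ and $U$ with $C$. The Serre functor $\nu=\tau[1]$ satisfies $\nu C=DC$ and $\nu F=[2]$. It therefore induces an isomorphism of bimodules $\Hom_\cald(C,FC)\cong\Hom_\cald(DC,C[2])=\Ext^2_C(DC,C)$.
\end{proof}

\begin{lem}\label{lem slice}
Let $U$ be a lift lying in $\md A$, where $A$ is hereditary and representation-infinite. Then the indecomposable injective $A$-modules define a local slice $\Sigma$ in $\Gamma(\md B)$, and $\Ann\Sigma=E(U)$.
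\end{lem}

\begin{proof}
Since $F(DA)=A[2]$, the estimates of the previous proof show that the graded $B$-module $\Hom_\calc(U,DA)$ equals its degree zero part $\Hom_A(U,DA)$. So it is annihilated by $E(U)$. It is faithful over $\End_AU$, because $DA$ is an injective cogenerator. Hence its annihilator is exactly $E(U)$.

The indecomposable injectives form a section $\Sigma$ of the transjective component of $\Gamma(\calc)$. None of them is a summand of $\tau U$, because the tilting module $U$ is sincere while $\Hom_\calc(U,\tau U)=0$. This section is a connected convex presection with $n$ points, and it keeps these properties when points outside it are deleted. By (C), it is a local slice.
\end{proof}

\section{From cluster-tilted algebras to hereditary categories}

In this section, we show that $B$ determines the type and the shape of $\calh$. The notation $\calp,\calr$ is that of Section~\ref{sect tilting}.

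\begin{prop}\label{prop shape}
Assume that $\tau\calh=\calh$, and let $T$ be a tilting object of $\calh$ such that $B=\End_\calc T$ is cluster-tilted of euclidean type. Then $\cald\simeq\cald^b(\md A)$ with $A$ hereditary of euclidean type, and
\begin{equation}\label{eq partition}
\calh=\calt^-\vee\calp\vee\calt^+,
\end{equation}
where $\calr$ is the disjoint union of the two families of tubes $\calt^+$ and $\calt^-[1]$.
\end{prop}

\begin{proof}
We first choose a slice. Write $B\cong\End_{\calc'}T'$, where $\calc'$ is the cluster category of a euclidean quiver $Q$. Since $F\calh=\calh[1]$, we have $\Gamma(\calc)=\Gamma(\calh)$. By (C), the quiver $\Gamma(\md B)$ arises from each of the locally finite quivers $\Gamma(\calc')$ and $\Gamma(\calh)$ by deleting finitely many points. The objects $\tau^{-m}kQ$ form pairwise disjoint sections of the transjective component of $\Gamma(\calc')$. So one of them, say $S'$, is such that no summand of $S'\oplus\tau S'$ is deleted from $\Gamma(\calc')$ or becomes a neighbour of a deleted point in $\Gamma(\calh)$.

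Let $S=\bigoplus_{x\in Q_0}S_x$ be the object of $\calh$ given by the same points of $\Gamma(\md B)$ as $S'$. The meshes ending in these points are the same in all three quivers. Hence $\tau S$ and $\tau S'$ also define the same $B$-module, and $\calh$ has almost split sequences
\begin{equation}\label{eq mesh}
0\longrightarrow\tau S_x\longrightarrow M_x\oplus\tau N_x\longrightarrow S_x\longrightarrow0,
\end{equation}
where $M_x,N_x\in\add S$, and $M_x$ has one summand for each arrow of the section ending in $S_x$.

We claim that $\Hom_\calc(S,\tau S)=0$. We know that $\Hom_{\calc'}(S',\tau S')=0$, so there is no nonzero morphism between the corresponding $B$-modules. By (C), every morphism $S\to\tau S$ in $\calc$ factors through $\add\tau T$. Applying $\tau$, every morphism $\tau S\to\tau^2S$ factors through $\add\tau^2T$. As $\Hom_\calc(\tau T,\tau^2T)=0$, all compositions $S\to\tau S\to\tau^2S$ vanish. But $\tau^2$ is a Serre functor, so each nonzero morphism $S\to\tau S$ would occur in a nonzero composition of this form. This proves the claim.

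Thus $S$ is rigid, and $|S|=\rk K_0(B)=n$. By (H1), it is a tilting object of $\calh$. Let $A=\End_\calh S$. Applying $\Hom_\calh(S,-)$ to \eqref{eq mesh} and using the claim, we obtain
\[\rad\Hom_\calh(S,S_x)\cong\Hom_\calh(S,M_x).\]
So the radical of each indecomposable projective $A$-module is projective. Hence $A$ is hereditary, and its quiver has the same underlying graph as $Q$.

Finally, identify $\cald$ with $\cald^b(\md A)$ and $S$ with $A$. The component $\calp$ consists of the $\tau$-orbits of the $S_x$, so it lies in $\calh$. If $X\in\calr$, then $\Hom_\cald(S,X)\neq0$, and \eqref{eq h} gives $h(X)\in\{0,1\}$. Any two points of a tube lie on a common cycle, so $h$ is constant on each tube, again by \eqref{eq h}. We get \eqref{eq partition} by letting $\calt^+$ consist of the tubes with $h=0$, and $\calt^-[1]$ of those with $h=1$.
\end{proof}

\section{Partition ideals}

We recall the definition from \cite[Section 6]{ASS}. Let $A$ be hereditary of euclidean type, $T$ a tilting object in its cluster category $\calc$, and $B=\End_\calc T$. Let $\calh$ be a hereditary category of the form \eqref{eq partition}, derived equivalent to $\md A$. It meets each $F$-orbit once, so we may assume that
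\[T=T_-\oplus T_0\oplus T_+\]
lies in $\calh$, with the three parts in $\calt^-$, $\calp$ and $\calt^+$, respectively. Put
\[L=\Hom_\cald(F^{-1}T_+,T_0),\qquad R=\Hom_\cald(T_0,FT_-).\]
Choose two sections $\Sigma_L,\Sigma_R$ of $\calp$ which avoid $\tau T_0$, and such that no summand of $T_0$ is a predecessor of $\Sigma_L$ or a successor of $\Sigma_R$. In $\Gamma(\md B)$, they become transjective local slices without projective predecessors and without projective successors, respectively. The \emph{partition ideal} attached to \eqref{eq partition} is the two-sided ideal
\[K=\langle\,\Ann\Sigma_L\cap\Ann\Sigma_R,\ L,\ R\,\rangle.\]

The next theorem contains \cite[Theorem 6.1]{ASS}.

\begin{thm}\label{thm partition}
\begin{itemize}
\item[\textup{(a)}] We have $K=E(T)$. Thus $C=B/K\cong\End_\calh T$ is quasi-tilted and $B=\Ctilde$.
\item[\textup{(b)}] The algebra $C$ is tilted if and only if $L=0$ or $R=0$.
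\end{itemize}
\end{thm}

\begin{proof}
(a) Besides $T$, we consider the two lifts
\[T^L=FT_-\oplus T_0\oplus T_+,\qquad T^R=T_-\oplus T_0\oplus F^{-1}T_+.\]
The summands of $T_0$ are predecessors of $\Sigma_R$, so $T^R$ lies in $\calm(\Sigma_R)$. They are proper successors of $\Sigma_L$ and do not lie on $\tau^{-1}\Sigma_L$. Hence they are successors of $\tau^{-2}\Sigma_L$, and $T^L$ lies in $\calm(F\Sigma_L)$. By Lemma~\ref{lem slice},
\[\Ann\Sigma_L=E(T^L),\qquad\Ann\Sigma_R=E(T^R).\]

The algebra $B$ is the direct sum of the blocks $\Hom_\calc(T_a,T_b)$ with $a,b\in\{-,0,+\}$. The two blocks between $T_-$ and $T_+$ vanish, because distinct tubes are orthogonal. Take a nonzero homogeneous element of one of the other blocks, of degree $i$ for the lift $T$. By \eqref{eq shift}, its three degrees are as follows.
\[
\begin{array}{c|c|cc|cc}
 &T_a\to T_a&T_+\to T_0&T_0\to T_-&T_0\to T_+&T_-\to T_0\\ \hline
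T  &i&i  &i  &i  &i\\
T^L&i&i  &i-1&i  &i+1\\
T^R&i&i-1&i  &i+1&i
\end{array}
\]
By Lemma~\ref{lem extension}, every entry is $0$ or $1$. This forces $i=1$ in the second and third columns, whose blocks are therefore $L$ and $R$. It forces $i=0$ in the fourth and fifth columns. In each of these four columns, one of the two lower entries is then $0$. So $E(T^L)\cap E(T^R)$ is exactly the degree one part of the diagonal blocks, and
\[E(T)=(\Ann\Sigma_L\cap\Ann\Sigma_R)\oplus L\oplus R.\]
Since $E(T)$ is an ideal, it equals $K$. The remaining assertions follow from Lemma~\ref{lem extension}.

(b) We have $T_0\ne0$, because the regular modules do not span $K_0(A)$. The algebra $\End_\cald T^R$ is connected, being derived equivalent to $A$. By the table, its only morphisms between $F^{-1}T_+$ and the other summands are those in $L$. Hence $L=0$ if and only if $T_+=0$. Using $T^L$, we see in the same way that $R=0$ if and only if $T_-=0$.

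If $T_+=0$ or $T_-=0$, then $T$ equals $T^R$ or $T^L$, so $C$ is tilted. Conversely, if $C$ is tilted, then (H1) shows that $T$ lies in some module category $\calm(\Sigma)$. This category meets at most one of the families $\calr$ and $\calr[-1]$, so $T_+=0$ or $T_-=0$.
\end{proof}

We can now prove the main result.

\begin{thm}[{\cite[Theorem 6.3]{ASS}}]\label{thm main}
Let $C$ be quasi-tilted, and suppose that $B=\Ctilde$ is cluster-tilted of euclidean type. Then at least one of the following holds.
\begin{itemize}
\item[\textup{(a)}] The algebra $C$ is tilted, and $C=B/\Ann\Sigma$ for a local slice $\Sigma$ of $\Gamma(\md B)$.
\item[\textup{(b)}] There is a partition ideal $K$ of $B$ such that $C=B/K$.
\end{itemize}
\end{thm}

\begin{proof}
Write $C=\End_\calh T$, with $T$ a tilting object in a hereditary category $\calh$. By Lemma~\ref{lem extension}, we have $B=\End_\calc T$ and $C=B/E(T)$.

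Suppose that $\calh=\md A$. By (C), the algebra $B$ is representation-infinite because it is of euclidean type, and then so is $A$. Lemma~\ref{lem slice} gives (a). Otherwise, $\tau\calh=\calh$ by (H2). Then Proposition~\ref{prop shape} shows that $\calh$ is of the form \eqref{eq partition}, and Theorem~\ref{thm partition} gives (b).
\end{proof}

\begin{remark}
The set of partition ideals does not depend on the presentation $B=\End_\calc T$. Indeed, $\Gamma(\calc)$ can be rebuilt from $\Gamma(\md B)$. For each projective $P(x)$, one adds a point $\tau P(x)$ whose translate is the injective $I(x)$, and one closes the set of arrows under $\tau^{\pm1}$. No $\tau$-orbit of arrows is lost in the deletion, because a tube of rank $r$ contains fewer than $r$ summands of $T$. Moreover, each partition of the tubes defines a hereditary category \eqref{eq partition}, obtained by tilting $\md A$ at a split torsion pair \cite{HRS}. Finally, the proof of Theorem~\ref{thm partition} shows that $L=\Hom_B(P_+,P_0)$ and $R=\Hom_B(P_0,P_-)$, where $P_a$ is the projective $B$-module defined by $T_a$.
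\end{remark}

\begin{example}
We illustrate Theorem~\ref{thm partition} with the algebra $B$ from the beginning of \cite[Section 3]{ASS}. It has the quiver
\[\xymatrix@R20pt@C55pt{&2\ar[ld]_\beta\\
1\ar@<2pt>[rr]^\lambda\ar@<-2pt>[rr]_\mu&&4\ar[lu]_\alpha\ar[ld]^\gamma\\
&3\ar[lu]^\delta}\]
and the relations $\alpha\beta=\beta\lambda=\lambda\alpha=0$ and $\gamma\delta=\delta\mu=\mu\gamma=0$. The summands $T_1,T_4$ are transjective, and $T_2,T_3$ lie in two different tubes. We have $\Ann\Sigma_L=\langle\alpha,\gamma\rangle$ and $\Ann\Sigma_R=\langle\beta,\delta\rangle$. Their intersection has the basis $\{\beta\mu\alpha,\ \delta\lambda\gamma\}$.

Choose $T_-=T_2$ and $T_+=T_3$. Then $L$ has the basis $\{\gamma,\lambda\gamma\}$ and $R$ has the basis $\{\beta,\beta\mu\}$. These six paths form a basis of $K=\langle\beta,\gamma\rangle$. Since $L$ and $R$ are nonzero, the algebra $B/K$ is quasi-tilted but not tilted.
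\end{example}

\begin{thebibliography}{BMRRT}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014), 415--452.

\bibitem[AO]{AO} C. Amiot and S. Oppermann, Cluster equivalence and graded derived equivalence, Doc. Math. 19 (2014), 1155--1206.

\bibitem[ABS]{ABS} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras as trivial extensions, Bull. Lond. Math. Soc. 40 (2008), 151--162.

\bibitem[ABS2]{ABS2} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras and slices, J. Algebra 319 (2008), 3464--3479.

\bibitem[ASS]{ASS} I. Assem, R. Schiffler and K. Serhiyenko, Cluster-tilted and quasi-tilted algebras, arXiv:1606.00938.

\bibitem[AST]{AST} I. Assem, M. J. Souto-Salorio and S. Trepode, Split $t$-structures and torsion pairs in hereditary categories, arXiv:1704.00858.

\bibitem[BKL]{BKL} M. Barot, D. Kussin and H. Lenzing, The cluster category of a canonical algebra, Trans. Amer. Math. Soc. 362 (2010), 4313--4330.

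\bibitem[BOW]{BOW} M. A. Bertani-\O kland, S. Oppermann and A. Wr\aa lsen, Constructing tilted algebras from cluster-tilted algebras, J. Algebra 323 (2010), 2408--2428.

\bibitem[BMRRT]{BMRRT} A. B. Buan, B. Marsh, M. Reineke, I. Reiten and G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006), 572--618.

\bibitem[BMR]{BMR} A. B. Buan, B. Marsh and I. Reiten, Cluster-tilted algebras, Trans. Amer. Math. Soc. 359 (2007), 323--332.

\bibitem[CCS]{CCS} P. Caldero, F. Chapoton and R. Schiffler, Quivers with relations arising from clusters ($A_n$ case), Trans. Amer. Math. Soc. 358 (2006), 1347--1364.

\bibitem[H1]{H1} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[H2]{H2} D. Happel, A characterization of hereditary categories with tilting object, Invent. Math. 144 (2001), 381--398.

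\bibitem[HR1]{HR1} D. Happel and I. Reiten, Directing objects in hereditary categories, Contemp. Math. 229 (1998), 169--179.

\bibitem[HR2]{HR2} D. Happel and I. Reiten, Hereditary categories with tilting object, Math. Z. 232 (1999), 559--588.

\bibitem[HRS]{HRS} D. Happel, I. Reiten and S. O. Smal\o, Tilting in abelian categories and quasitilted algebras, Mem. Amer. Math. Soc. 120 (1996), no. 575.

\bibitem[K]{K} B. Keller, On triangulated orbit categories, Doc. Math. 10 (2005), 551--581.

\bibitem[KR]{KR} B. Keller and I. Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi-Yau, Adv. Math. 211 (2007), 123--151.

\bibitem[LS]{LS} H. Lenzing and A. Skowro\'nski, Quasi-tilted algebras of canonical type, Colloq. Math. 71 (1996), 161--181.

\bibitem[R]{R} C. M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[Z]{Z} B. Zhu, Equivalences between cluster categories, J. Algebra 304 (2006), 832--850.

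\end{thebibliography}

\end{document}
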